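\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W_2}
\newcommand\RR{\mathbb R}
\newcommand\bA{\mathbb A}
\newcommand\sx{\mathsf x}
\newcommand\sa{\mathsf a}

\title[A projected gradient proof of convergence to MFGs of controls]{A projected gradient proof of the convergence of large population games with interaction through the controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauri\`ere and Tangpi proved that, on a short time interval, open-loop Nash equilibria of games with interaction through states and controls converge to a mean field equilibrium at an explicit rate.
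We give a short proof of this theorem, under the same assumptions, which uses neither the maximum principle nor backward stochastic differential equations.
The mean field equilibrium is built as the fixed point of a projected gradient step. A direct comparison of costs shows that every Nash equilibrium is a fixed point of the same step up to an error of order $N^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of a quantitative limit theorem for symmetric stochastic differential games.
In these games, $N$ players choose control processes $\alpha^1,\dots,\alpha^N$, and their states follow
\begin{equation}\label{eq:Nstate}
 dX^i_t=b(t,X^i_t,\alpha^i_t,\xi^N_t)\,dt+\sigma\,dW^i_t,\qquad X^i_0=x^i_0,\qquad
 \xi^N_t:=\frac1N\sum_{j=1}^N\delta_{(X^j_t,\alpha^j_t)}.
\end{equation}
Write $\mu^N_t$ for the first marginal of $\xi^N_t$ and $\underline\alpha^{-i}$ for the controls of the opponents of player $i$. This player pays
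\begin{equation}\label{eq:Ncost}
 J^i(\alpha^i;\underline\alpha^{-i}):=E\Big[\int_0^Tf(t,X^i_t,\alpha^i_t,\xi^N_t)\,dt+g(X^i_T,\mu^N_T)\Big].
\end{equation}
Mean field game theory \cite{HMC,LL} predicts that the $i$th component $\hat\alpha^{i,N}$ of a Nash equilibrium approaches a mean field equilibrium $\hat\alpha^i$ as $N$ grows.
The main theorem of Lauri\`ere and Tangpi \cite[Theorem 1]{LT} makes this precise for small $T$. It bounds $E[|\hat\alpha^{i,N}_t-\hat\alpha^i_t|^2]$ for each player, uniformly in time, and for every $N$.

\subsection{Main result: informal statement and method}
We prove that theorem again, including the existence of the mean field equilibrium.
Consider a single agent who takes a flow of measures, possibly random, as given.
Let $S$ denote one step of projected gradient descent on her cost.
The proof has three parts.
\begin{itemize}
\item[(i)] A deviation by one player moves the empirical flow by $O(N^{-1/2})$ times the size of the deviation. Comparing costs, we find that $S$, computed with the flow $\xi^N$, moves a Nash control by only $O(N^{-1/2})$.
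\item[(ii)] The map $S$ satisfies a contraction estimate. In $L^k$, this estimate produces the mean field equilibrium together with its moments.
\item[(iii)] In $L^2$, the same estimate bounds the distance between the approximate fixed point of (i) and the exact one of (ii).
\end{itemize}

The main saving is in (i), where the $N$-player cost is never differentiated.
There is thus no $N\times N$ array of adjoint processes whose diagonal must be bounded and whose other entries must be shown to vanish.
We also have no need for a minimizer of the Hamiltonian, an auxiliary particle system, It\^o's formula, or any solvability or propagation of chaos theorem for forward-backward stochastic differential equations (FBSDEs).
Beyond textbook facts, the only result we quote is the estimate of Fournier and Guillin \cite{FG} for i.i.d.\ samples, which is also the source of the rate in \cite{LT}.

\subsection{Literature review}
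Lacker \cite{Lacker} and Fischer \cite{Fischer} identified the limits of open-loop equilibria by compactness, and Djete \cite{Djete} treated interaction through the controls in this way.
Rates for closed-loop equilibria were derived from the master equation in \cite{CDLL}.
The method of \cite{LT} is to turn both games into FBSDEs by the maximum principle and then prove propagation of chaos for these equations; a weak formulation counterpart appears in \cite{PT}.
Jackson and Tangpi \cite{JT} combined this method with displacement monotonicity and obtained a direct coupling argument for interaction through the states.
Jackson and M\'esz\'aros \cite{JM}, for the drift $b=a$, and Bayraktar and Horikawa \cite{BH}, for controlled volatility, obtained such results with interaction through the controls.
These three works reach long horizons and common noise under hypotheses different from those of \cite{LT}. They all start from the $N$-player maximum principle, and their main bounds on the controls are integrated in time.

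Our ingredients have the following antecedents.
The small effect of a unilateral deviation underlies \cite{HMC,Lacker,Fischer}.
For static aggregative games, Paccagnan et al.\ \cite{PGPKL}, following Haurie and Marcotte \cite{HM}, bound the distance between Nash and Wardrop equilibria by perturbing a variational inequality. This is the closest precedent for our strategy.
The contraction property of a projected gradient step is classical, see Lions and Stampacchia \cite{LS}, and gradient iterations for stochastic control are analyzed in \cite{RSZ}.
First order conditions in the space of controls are used for quadratic games by Abi Jaber, Neuman and Vo\ss\ \cite{ANV}, and for computing mean field games of controls by Meynard \cite{Meynard}.
The comparison with independent copies is Sznitman's coupling \cite{Sznitman}.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the assumptions and the theorem.
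Parts (i), (ii) and (iii) of the proof occupy Sections \ref{sec:opt}, \ref{sec:contr} and \ref{sec:limit}, respectively.
The long-horizon variant and the concentration inequalities that accompany the main theorem in \cite{LT} are not considered here.

\section{Main result: formal statement}\label{sec:main}

We work on a probability space $(\Omega,\cF,P)$ with independent $d$-dimensional Brownian motions $(W^i)_{i\ge1}$ and a $\sigma$-field $\cF_0$ independent of them.
The initial states $(x^i_0)_{i\ge1}$ are $\cF_0$-measurable and i.i.d., with law $\mu^{(0)}\in\cP_2(\RR^\ell)$.
Let $\mathbb F^N=(\cF^N_t)_{t\le T}$ be the completed filtration generated by $\cF_0,W^1,\dots,W^N$.
We write $\|\cdot\|_p$ for the norm of $L^p(P)$, with $\|\cdot\|:=\|\cdot\|_2$, and $\cL(U)$ for the law of $U$.

The first marginal of $\xi\in\cP_2(\RR^\ell\times\RR^m)$ is always called $\mu$, that of $\xi'$ is $\mu'$, and so on.
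We put $M(\xi):=(\int|z|^2\xi(dz))^{1/2}$ and $L^N(\underline z):=\frac1N\sum_{j=1}^N\delta_{z^j}$.
The following properties of the Wasserstein distance are used freely:
\begin{gather*}
 \cW(\mu,\mu')\le\cW(\xi,\xi'),\qquad \cW(\cL(U),\cL(U'))\le\|U-U'\|,\\
 \cW^2(L^N(\underline z),L^N(\underline v))\le\frac1N\sum_{j=1}^N|z^j-v^j|^2.
\end{gather*}

\subsection{The $N$-player game}
Let $\bA\subseteq\RR^m$ be nonempty, closed and convex.
The set $\cA$ of admissible controls consists of the $\bA$-valued, $\mathbb F^N$-progressive processes with $E\int_0^T|\alpha_t|^2dt<\infty$.
A profile $\underline\alpha\in\cA^N$ is a \emph{Nash equilibrium} of \eqref{eq:Nstate}--\eqref{eq:Ncost} if
$J^i(\alpha^i;\underline\alpha^{-i})\le J^i(\beta;\underline\alpha^{-i})$ for all $i\le N$ and $\beta\in\cA$.

The coefficients are Borel functions of $t\in[0,T]$, $x\in\RR^\ell$, $a\in\RR^m$ and $\xi\in\cP_2(\RR^\ell\times\RR^m)$. For $y\in\RR^\ell$ we set
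\[
 H(t,x,y,a,\xi):=f(t,x,a,\xi)+b(t,x,a,\xi)\cdot y.
\]
Derivatives in a measure are $L$-derivatives, see \cite[Chapter 5]{CD}.
Here are the assumptions of \cite{LT}. They involve a constant $\gamma>0$, and we merge all Lipschitz and growth constants into a single $L_f\ge2\gamma$.

\begin{enumerate}[label=(A\arabic*),leftmargin=30pt]
\item\label{a1} The functions $b,f,g$ are continuously differentiable in the variables other than $t$. The drift $b$ is $L_f$-Lipschitz in $(x,a,\xi)$, and
\begin{gather*}
 |b|\le L_f(1+|x|+|a|+M(\xi)),\qquad |g|\le L_f(1+|x|^2+M(\mu)^2),\\
 |f|\le L_f(1+|x|^2+|a|^2+M(\xi)^2).
\end{gather*}
\item\label{a2} One can write $b=b_1(t,x,a,\mu)+b_2(t,x,\xi)$ and $f=f_1(t,x,a,\mu)+f_2(t,x,\xi)$.
\item\label{a3} The function $g$ is convex in $x$, the function $H$ is convex in $(x,a)$, and for $a,a'\in\bA$,\footnote{In the arXiv text of \cite{LT} this gradient is evaluated at $a$. That is a misprint: it contradicts the convexity of $H$ unless $\bA$ is a single point, in which case the two conditions agree.}
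\[
 H(t,x,y,a,\xi)-H(t,x,y,a',\xi)-(a-a')\cdot\partial_aH(t,x,y,a',\xi)\ge\gamma|a-a'|^2.
\]
The maps $\partial_xH$ and $\partial_aH$ are $L_f$-Lipschitz in $(x,y,a,\xi)$, the map $\partial_xg$ is $L_f$-Lipschitz in $(x,\mu)$, and
\begin{gather*}
 |\partial_xH|\le L_f(1+|x|+|y|+M(\mu)),\qquad |\partial_xg|\le L_f(1+|x|+M(\mu)),\\
 |\partial_aH|\le L_f(1+|x|+|a|+|y|+M(\xi)).
\end{gather*}
\item\label{a4} For $a\in\bA$ and $(u,v)\in\RR^\ell\times\RR^m$, one has $|\partial_\mu b|\le L_f$ and
\[
 \max\big\{|\partial_\xi f(t,x,a,\xi)(u,v)|,\ |\partial_\mu g(x,\mu)(u)|\big\}\le L_f(1+|u|+|x|+M(\mu)).
\]
\item\label{a5} The matrix $\sigma\sigma^\top$ is positive definite.
\end{enumerate}

\subsection{The mean field game}
An agent with noise $(x^i_0,W^i)$ who takes a flow $(\xi_t)_{t\le T}$ as given has state and cost
\begin{gather}
 X_t=x^i_0+\int_0^tb(s,X_s,\alpha_s,\xi_s)\,ds+\sigma W^i_t,\label{eq:state}\\
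 J^{i,\xi}(\alpha):=E\Big[\int_0^Tf(t,X_t,\alpha_t,\xi_t)\,dt+g(X_T,\mu_T)\Big].\label{eq:cost}
\end{gather}
Let $\mathfrak A^i$ be defined like $\cA$, with the completed filtration generated by $\cF_0$ and $W^i$. Thus $\mathfrak A^i\subseteq\cA$ when $i\le N$.
A control $\alpha\in\mathfrak A^i$ is a \emph{mean field equilibrium} if there is a deterministic flow $\xi$ such that $\alpha$ minimizes $J^{i,\xi}$ over $\mathfrak A^i$ and $\xi_t=\cL(X_t,\alpha_t)$ for all $t$.

For a dimension $n$ and an exponent $k>2$, define
\[
 r_{N,n,k}:=N^{-(k-2)/k}+\begin{cases}N^{-1/2},&n<4,\\ N^{-1/2}\log(1+N),&n=4,\\ N^{-2/n},&n>4,\end{cases}
 \qquad
 k_n:=\begin{cases}4,&n\le4,\\ \frac{2n}{n-2},&n>4.\end{cases}
\]
As in \cite{LT}, the rate is left undefined when $n\le4$ and $k=4$.

\begin{theorem}\label{thm:main}
Assume \ref{a1}--\ref{a5}, and let $\mu^{(0)}$ have a finite moment of order $k>2$, where $k\ne4$ if $\ell\le4$.
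There is $\delta>0$, depending only on $L_f$ and $\gamma$, with the following property.
If $T\le\delta$, there are mean field equilibria $\hat\alpha^i\in\mathfrak A^i$, $i\ge1$, and a constant $\bar C$ such that, for every $N\ge1$, every Nash equilibrium $(\hat\alpha^{1,N},\dots,\hat\alpha^{N,N})$ and every $i\le N$,
\begin{equation}\label{eq:main}
 E\big[|\hat\alpha^{i,N}_t-\hat\alpha^i_t|^2\big]\le\bar C\,(r_{N,m+\ell,k}+r_{N,\ell,k}).
\end{equation}
The bound holds for almost every $t$, and for every $t\in[0,T]$ with a suitable $dt\otimes P$-version of the Nash equilibrium.
If $k\ne k_\ell$, the term $r_{N,m+\ell,k}$ can be omitted.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{LT}, with the last sentence added.
A choice of version is implicit in any statement for all $t$, because an equilibrium remains one after an arbitrary admissible change at a single instant.
By Fatou's lemma, \eqref{eq:main} holds for a given version at each time at which it is left or right continuous in probability.
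The proof uses neither \ref{a5} nor the derivative of $b$ in the measure.
\end{remark}

From now on $T\le1$. The letter $C$ denotes constants depending only on $L_f$ and $\gamma$, and ``$T$ small'' refers to a threshold depending only on these two numbers.
Constants $\bar C$ may depend on all the data, but not on $N$, $i$, $t$ or the Nash equilibrium.

\section{Optimality conditions}\label{sec:opt}

This section introduces the projected gradient step and shows that it nearly fixes Nash equilibria.
We begin with three consequences of the assumptions. Put
\[
 \rho:=2\gamma/L_f^2,\qquad q:=(1-4\gamma^2/L_f^2)^{1/2}<1.
\]

\begin{lemma}\label{lem:data}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=20pt]
\item There are matrices $A_t,B_t$, measurable in $t$ and of operator norm at most $L_f$, such that
$b(t,x,a,\xi)=A_tx+B_ta+b(t,0,0,\xi)$.
\item For $a,a'\in\bA$, the map $\phi(t,x,a,\xi):=a-\rho\,\partial_af(t,x,a,\xi)$ satisfies
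\[
 |\phi(t,x,a,\xi)-\phi(t,x',a',\xi')|\le q|a-a'|+|x-x'|+\cW(\mu,\mu').
\]
\item For $a\in\bA$ and with $\Theta:=1+|x|+|x'|+M(\mu)+M(\mu')$,
\begin{align*}
 |f(t,x,a,\xi)-f(t,x',a,\xi')|&\le C\Theta\,\big(|x-x'|+\cW(\xi,\xi')\big),\\
 |g(x,\mu)-g(x',\mu')|&\le C\Theta\,\big(|x-x'|+\cW(\mu,\mu')\big).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $y=0$ shows that $f$ has the convexity, Lipschitz and growth properties stated for $H$ in \ref{a3}.

(a) Let $z,z'$ be two values of $(x,a,\xi)$. The Lipschitz constant of $\partial_xH$ does not depend on $y$, so the linear map $y\mapsto(\partial_xb(t,z)-\partial_xb(t,z'))^\top y$ has bounded range and must vanish.
Hence $\partial_xb$ depends only on $t$. The same argument applies to $\partial_ab$. The bounds follow from \ref{a1}.

(b) Let $v:=\partial_af(t,x,a,\xi)-\partial_af(t,x,a',\xi)$. Adding the strong convexity inequalities for $(a,a')$ and $(a',a)$ gives $v\cdot(a-a')\ge2\gamma|a-a'|^2$. Therefore
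\[
 |a-a'-\rho v|^2\le(1-4\rho\gamma+\rho^2L_f^2)|a-a'|^2=q^2|a-a'|^2.
\]
By \ref{a2}, replacing $\xi,\xi'$ by $\mu\otimes\delta_0,\mu'\otimes\delta_0$ does not change $\partial_af$. The latter measures are at distance $\cW(\mu,\mu')$. Since $\rho L_f\le1$, the claim follows.

(c) The variation in $x$ is controlled by the growth bound on $\partial_xf$.
For the measure, let $(U_0,U_1)$ be an optimal coupling of $\xi$ and $\xi'$, and let $U_s:=(1-s)U_0+sU_1$. By \ref{a4} and the Cauchy--Schwarz inequality,
\[
 \Big|\frac d{ds}f(t,x',a,\cL(U_s))\Big|
 \le\big\|\partial_\xi f(t,x',a,\cL(U_s))(U_s)\big\|\,\|U_1-U_0\|\le2L_f\Theta\,\cW(\xi,\xi').
\]
Integrate over $s\in[0,1]$. The proof for $g$ is identical.
\end{proof}

\subsection{Optimality against a given flow}
Fix $i\le N$. A \emph{triple} is an $\mathbb F^N$-progressive process $\theta=(X,\alpha,\xi)$ with values in $\RR^\ell\times\bA\times\cP_2(\RR^\ell\times\RR^m)$ such that
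\[
 \sup_{t\le T}\big(\|X_t\|+\|M(\mu_t)\|\big)+E\int_0^T\big(|\alpha_t|^2+M(\xi_t)^2\big)\,dt<\infty.
\]
The flow $\xi$ may be random, and we use \eqref{eq:state}--\eqref{eq:cost} for such flows as well.

Let $\dot\Phi_t=A_t\Phi_t$ with $\Phi_0=\mathrm{Id}$, and put $K_{s,t}:=\Phi_s\Phi_t^{-1}B_t$, so that $|K_{s,t}|\le C$.
For a triple $\theta$, define
\begin{align}
 G_t(\theta)&:=\partial_af(t,\theta_t)+E\Big[K_{T,t}^\top\partial_xg(X_T,\mu_T)+\int_t^TK_{s,t}^\top\partial_xf(s,\theta_s)\,ds\,\Big|\,\cF^N_t\Big],\label{eq:G}\\
 S_t(\theta)&:=\Pi\big(\alpha_t-\rho\,G_t(\theta)\big).\notag
\end{align}
Here $\Pi$ is the Euclidean projection onto $\bA$. It is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:proj}
 (z-\Pi z)\cdot(a-\Pi z)\le0,\qquad z\in\RR^m,\ a\in\bA.
\end{equation}
Up to the deterministic factor $(\Phi_t^{-1}B_t)^\top$, the conditional expectation in \eqref{eq:G} is a martingale minus an adapted time integral, so we may take it progressive. Linear growth then gives $S(\theta)\in\cA$.

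\begin{lemma}\label{lem:grad}
Let $\theta=(X,\alpha,\xi)$ be a triple satisfying \eqref{eq:state}. Whenever $\alpha+h\in\cA$,
\begin{equation}\label{eq:taylor}
 0\le J^{i,\xi}(\alpha+h)-J^{i,\xi}(\alpha)-E\int_0^TG_t(\theta)\cdot h_t\,dt\le C\,E\int_0^T|h_t|^2dt.
\end{equation}
If $S_t(\theta)=\alpha_t$ a.s.\ for each $t$, then $\alpha$ minimizes $J^{i,\xi}$ over $\cA$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:data}(a), the state associated with $\alpha+h$ is $X+V$, where $V_s=\int_0^sK_{s,t}h_t\,dt$. In particular $|V_s|^2\le C\int_0^T|h_t|^2dt$.
Fubini's theorem and the tower property give
\[
 E\int_0^TG_t(\theta)\cdot h_t\,dt
 =E\Big[\int_0^T\big(\partial_af(s,\theta_s)\cdot h_s+\partial_xf(s,\theta_s)\cdot V_s\big)ds+\partial_xg(X_T,\mu_T)\cdot V_T\Big].
\]
Now \eqref{eq:taylor} follows because, for a fixed measure, $f$ and $g$ are convex with Lipschitz gradients.
If $S_t(\theta)=\alpha_t$, then \eqref{eq:proj} with $a=\alpha_t+h_t$ gives $G_t(\theta)\cdot h_t\ge0$. The lower bound in \eqref{eq:taylor} then proves optimality.
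\end{proof}

\subsection{Approximate optimality in the $N$-player game}
The next result is the only place where the Nash property is used.

\begin{proposition}\label{prop:nash}
Let $\underline\alpha$ be a Nash equilibrium, with states $X^j$ and empirical flow $\xi:=\xi^N$. Put $\theta^i:=(X^i,\alpha^i,\xi)$ and $R:=1+\max_j\sup_t\|X^j_t\|$. For every $i\le N$,
\[
 \|\alpha^i_t-S_t(\theta^i)\|\le CR/\sqrt N\qquad\text{for almost every }t.
\]
\end{proposition}

\begin{proof}
Linear growth of $b$ and Gronwall's inequality give $R<\infty$, so $\theta^i$ is a triple. It satisfies \eqref{eq:state}.
Let $\alpha^i+h\in\cA$, and put
\[
 \eta:=\int_0^T|h_t|\,dt,\qquad [h]:=\int_0^T\|h_t\|\,dt\ge\|\eta\|.
\]

\emph{Step 1: the effect of a deviation on the flow.}
Let $\tilde X^j$ and $\tilde\xi$ be the states and the empirical flow when player $i$ alone switches to $\alpha^i+h$.
With $u_t:=(\sum_j|\tilde X^j_t-X^j_t|^2)^{1/2}$, we have
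\[
 \sqrt N\,\cW(\tilde\mu_t,\mu_t)\le u_t,\qquad \sqrt N\,\cW(\tilde\xi_t,\xi_t)\le u_t+|h_t|.
\]
Subtract the two systems \eqref{eq:Nstate} and take the Euclidean norm in $(\RR^\ell)^N$. This yields
\[
 u_t\le L_f\int_0^t\big(u_s+|h_s|+\sqrt N\,\cW(\tilde\xi_s,\xi_s)\big)ds\le2L_f\int_0^t(u_s+|h_s|)\,ds,
\]
and so $u_t\le C\eta$ by Gronwall's inequality.
Let $X'$ solve \eqref{eq:state} with the new control $\alpha^i+h$ and the old flow $\xi$.
The equations for $X'$ and $\tilde X^i$ differ only in the flow, so $|\tilde X^i_t-X'_t|\le C\int_0^T\cW(\tilde\xi_s,\xi_s)\,ds$, again by Gronwall's inequality. Altogether,
\begin{equation}\label{eq:influence}
 |\tilde X^i_t-X'_t|+\cW(\tilde\mu_t,\mu_t)\le\frac{C\eta}{\sqrt N},\qquad
 \cW(\tilde\xi_t,\xi_t)\le\frac{C\eta+|h_t|}{\sqrt N}.
\end{equation}

\emph{Step 2: comparison of costs.}
Apply Lemma \ref{lem:data}(c) to $(\tilde X^i_t,\tilde\xi_t)$ and $(X'_t,\xi_t)$.
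The factor $\Theta$ is at most $1+2|X^i_t|+2M(\mu_t)+C\eta$, whose $L^2$ norm is at most $C(R+[h])$.
By \eqref{eq:influence} and the Cauchy--Schwarz inequality at each time,
\[
 \big|J^i(\alpha^i+h;\underline\alpha^{-i})-J^{i,\xi}(\alpha^i+h)\big|\le C(R+[h])\,[h]/\sqrt N.
\]
The two costs agree at $h=0$, where the first one is minimal. Hence
\[
 J^{i,\xi}(\alpha^i+h)-J^{i,\xi}(\alpha^i)\ge-C(R+[h])\,[h]/\sqrt N.
\]
Since $\bA$ is convex, we may replace $h$ by $\lambda h$ with $0<\lambda\le1$. Divide by $\lambda$, let $\lambda\downarrow0$ and use \eqref{eq:taylor} to obtain
\begin{equation}\label{eq:VI}
 E\int_0^TG_t(\theta^i)\cdot h_t\,dt\ge-\varepsilon\int_0^T\|h_t\|\,dt,\qquad\varepsilon:=CR/\sqrt N.
\end{equation}

\emph{Step 3: choice of the deviation.}
Let $D_t:=\alpha^i_t-S_t(\theta^i)$. Taking $a=\alpha^i_t$ in \eqref{eq:proj} gives $|D_t|^2\le\rho\,G_t(\theta^i)\cdot D_t$.
Let player $i$ switch to $S(\theta^i)$ on the deterministic set of times $I:=\{t:\|D_t\|>\rho\varepsilon\}$. This deviation is admissible and corresponds to $h=-1_ID$. By \eqref{eq:VI},
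\[
 \int_I\|D_t\|^2dt\le\rho\,E\int_IG_t(\theta^i)\cdot D_t\,dt\le\rho\varepsilon\int_I\|D_t\|\,dt<\infty.
\]
By the definition of $I$, this forces $I$ to be Lebesgue-null.
\end{proof}

\section{Contraction estimate and mean field equilibrium}\label{sec:contr}

The following estimate serves for both existence and convergence.
The law of the controls enters it only under a time integral, which is the role of \ref{a2}.

\begin{lemma}\label{lem:contr}
For any two triples $\theta,\theta'$, any $p\ge2$ and any $t\in[0,T]$,
\begin{align*}
 \|S_t(\theta)-S_t(\theta')\|_p\le q\|\alpha_t-\alpha'_t\|_p
 &+C\sup_{s\in[t,T]}\big(\|X_s-X'_s\|_p+\|\cW(\mu_s,\mu'_s)\|_p\big)\\
 &+C\int_t^T\big(\|\alpha_s-\alpha'_s\|_p+\|\cW(\xi_s,\xi'_s)\|_p\big)\,ds.
\end{align*}
The same holds with $\|1_F\,\cdot\,\|_p$ in place of $\|\cdot\|_p$, for any $F\in\cF^N_t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:data}(b) and the Lipschitz continuity of $\Pi$, $\partial_xf$ and $\partial_xg$,
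\[
 |S_t(\theta)-S_t(\theta')|\le q|\alpha_t-\alpha'_t|+|X_t-X'_t|+\cW(\mu_t,\mu'_t)+C\,E[\Gamma\mid\cF^N_t],
\]
where
\[
 \Gamma:=|X_T-X'_T|+\cW(\mu_T,\mu'_T)+\int_t^T\big(|X_s-X'_s|+|\alpha_s-\alpha'_s|+\cW(\xi_s,\xi'_s)\big)\,ds.
\]
Multiply by $1_F$ and apply the inequalities of Jensen and Minkowski.
\end{proof}

\begin{proposition}\label{prop:mfe}
Let $T$ be small. There are a deterministic flow $\hat\xi$ and processes $\hat Z^i=(\hat X^i,\hat\alpha^i)$, $i\ge1$, obtained by applying one progressive functional to $(x^i_0,W^i)$, such that $\hat\theta^i:=(\hat X^i,\hat\alpha^i,\hat\xi)$ satisfies \eqref{eq:state} and
\[
 \sup_{s\le T}\|\hat Z^i_s\|_k<\infty,\qquad\cL(\hat Z^i_t)=\hat\xi_t,\qquad\hat\alpha^i_t=S_t(\hat\theta^i)\ \text{ a.s.}
\]
for all $t$ and all $N\ge i$.
In particular, the $\hat Z^i$ are i.i.d., and each $\hat\alpha^i$ is a mean field equilibrium.
\end{proposition}

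\begin{proof}
Let $\mathcal Z$ be the set of $\RR^\ell\times\bA$-valued progressive functionals $Z=(X,\alpha)$ of $(x^1_0,W^1)$ with $\sup_t\|Z_t\|_k<\infty$, modifications being identified.
It is complete for the distance $\sup_t\|Z_t-Z'_t\|_k$.
For $Z\in\mathcal Z$, put $\theta_t:=(X_t,\alpha_t,\cL(Z_t))$ and
\[
 \Psi(Z)_t:=\Big(x^1_0+\int_0^tb(s,\theta_s)\,ds+\sigma W^1_t,\ S_t(\theta)\Big).
\]
The increments of $W^1$ after time $t$ are independent of $\cF^N_t$, so the conditional expectation in \eqref{eq:G} simply integrates them out.
Thus $\Psi(Z)$ is again a progressive functional of $(x^1_0,W^1)$. This functional does not depend on $N$, and it is unchanged if $(x^1_0,W^1)$ is replaced by any $x^i_0$ together with any $\mathbb F^N$-Brownian motion.
Linear growth and $\|x^1_0\|_k<\infty$ give $\Psi(Z)\in\mathcal Z$.

For $Z,Z'\in\mathcal Z$, let $\sx:=\sup_t\|X_t-X'_t\|_k$ and $\sa:=\sup_t\|\alpha_t-\alpha'_t\|_k$. Let $\sx^+,\sa^+$ be the same quantities for $\Psi(Z),\Psi(Z')$.
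We have $\cW(\mu_t,\mu'_t)\le\sx$ and $\cW(\xi_t,\xi'_t)\le\sx+\sa$. Hence \ref{a1} and Lemma \ref{lem:contr} give
\[
 \sx^+\le2L_fT(\sx+\sa),\qquad\sa^+\le q\,\sa+C(\sx+T\sa).
\]
It follows that
\[
 \sa^++T^{-1/2}\sx^+\le(q+C\sqrt T)\,(\sa+T^{-1/2}\sx).
\]
For $T$ small, $\Psi$ is therefore a contraction for an equivalent distance and has a fixed point.
Choose the continuous modification of its first component, and evaluate the functional at $(x^i_0,W^i)$ to get $\hat Z^i$.
By Lemma \ref{lem:grad}, $\hat\alpha^i$ minimizes $J^{i,\hat\xi}$ over $\cA$, and hence over $\mathfrak A^i$.
\end{proof}

\section{Convergence to the mean field game}\label{sec:limit}

We now bound the error in Theorem \ref{thm:main} by the sampling error
\[
 w_N:=\sup_{t\le T}\big\|\cW\big(L^N(\hat Z^1_t,\dots,\hat Z^N_t),\hat\xi_t\big)\big\|<\infty.
\]
To estimate $w_N$ we use \cite[Theorem 1]{FG} in the following form.\footnote{For $n>4$, the excluded exponent is printed in \cite{FG,LT} as $n/(n-2)$, which excludes no $k>2$. The two powers of $N$ in $r_{N,n,k}$ coincide at $k=k_n$, and we do not rely on \eqref{eq:FG} at that borderline value. Theorem \ref{thm:main} covers it nonetheless, by \S\ref{subsec:dim}.}
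If $U^1,\dots,U^N$ are i.i.d.\ in $\RR^n$, and if $k>2$ and $k\ne k_n$, then
\begin{equation}\label{eq:FG}
 E\big[\cW^2(L^N(\underline U),\cL(U^1))\big]\le c(n,k)\,\|U^1\|_k^2\;r_{N,n,k}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $N$ and a Nash equilibrium $\alpha^i:=\hat\alpha^{i,N}$, $i\le N$. Keep the notation of Propositions \ref{prop:nash} and \ref{prop:mfe}, and set
\[
 e_t:=\max_{i\le N}\|\alpha^i_t-\hat\alpha^i_t\|,\qquad
 \sx:=\max_{i\le N}\sup_{t\le T}\|X^i_t-\hat X^i_t\|,\qquad
 \hat R:=1+\sup_{t\le T}\|\hat X^1_t\|.
\]
Both $\sx$ and $\int_0^Te_t\,dt$ are finite by admissibility, and $R\le\hat R+\sx$.
The triangle inequality through $L^N(\hat Z^1_t,\dots,\hat Z^N_t)$ and its first marginal gives
\[
 \|\cW(\mu_t,\hat\mu_t)\|\le\sx+w_N,\qquad\|\cW(\xi_t,\hat\xi_t)\|\le\sx+e_t+w_N.
\]
Subtracting the state equations, we get $\sx\le L_f\int_0^T(2\sx+2e_s+w_N)\,ds$. If $4L_fT\le1$, this implies
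\begin{equation}\label{eq:x}
 \sx\le4L_f\int_0^Te_s\,ds+w_N.
\end{equation}
For the controls, write
\[
 \alpha^i_t-\hat\alpha^i_t=\big(\alpha^i_t-S_t(\theta^i)\big)+\big(S_t(\theta^i)-S_t(\hat\theta^i)\big).
\]
Proposition \ref{prop:nash} bounds the first term and Lemma \ref{lem:contr} bounds the second. Thus, for almost every $t$,
\[
 e_t\le C\,\frac{\hat R+\sx}{\sqrt N}+q\,e_t+C\Big(\sx+w_N+\int_0^Te_s\,ds\Big).
\]
Since $q<1$ and $e_t$ is finite almost everywhere, \eqref{eq:x} yields a constant $C_0=C_0(L_f,\gamma)$ such that
\[
 e_t\le C_0\Big(\int_0^Te_s\,ds+w_N+\frac{\hat R}{\sqrt N}\Big)\qquad\text{for almost every }t.
\]
If $2C_0T\le1$, integration in $t$ gives $\int_0^Te_s\,ds\le w_N+\hat R/\sqrt N$. Therefore
\begin{equation}\label{eq:final}
 e_t\le2C_0\big(w_N+\hat R/\sqrt N\big)
\end{equation}
outside a Borel null set of times.
Redefining $\alpha^i_t$ as $\hat\alpha^i_t$ on that set changes no state and no cost, and makes \eqref{eq:final} true for all $t$.

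Note that $N^{-1}\le r_{N,n,k}$ for every $n$.
If $k\ne k_{m+\ell}$, then \eqref{eq:FG} and Proposition \ref{prop:mfe} give $w_N^2\le\bar Cr_{N,m+\ell,k}$, and \eqref{eq:main} follows.

If $k=k_{m+\ell}$, then $k\ne k_\ell$. Indeed, for $\ell\le4$ this is assumed, and for $\ell>4$ we have $k_{m+\ell}<k_\ell$.
This one remaining exponent and the last sentence of the theorem both follow from \eqref{eq:final} and Lemma \ref{lem:graph} below. \hfill$\Box$

\subsection{Removing the dimension of the control}\label{subsec:dim}
The equilibrium control is a Lipschitz function of the state.
This is familiar from the theory of decoupling fields \cite{Delarue}; here it is one more consequence of Lemma \ref{lem:contr}.

\begin{lemma}\label{lem:graph}
If $T$ is small and $k\ne k_\ell$, then $w_N^2\le\bar Cr_{N,\ell,k}$.
\end{lemma}

\begin{proof}
Fix $t$. The process $W'_s:=W^2_{s\wedge t}+W^1_{s\vee t}-W^1_t$ is an $\mathbb F^2$-Brownian motion.
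Let $(X,\alpha):=\hat Z^1$, and let $(X',\alpha')$ be the same functional evaluated at $(x^2_0,W')$.
By the proof of Proposition \ref{prop:mfe}, both pairs satisfy their state equations and the fixed point identity for $S$ in the filtration $\mathbb F^2$, with the same flow $\hat\xi$. Their noises have the same increments after time $t$.
For $F\in\cF^2_t$, put
\[
 \sx:=\sup_{s\in[t,T]}\|1_F(X_s-X'_s)\|,\qquad\sa:=\sup_{s\in[t,T]}\|1_F(\alpha_s-\alpha'_s)\|.
\]
Then \ref{a1} and Lemma \ref{lem:contr} give
\[
 \sx\le\|1_F(X_t-X'_t)\|+L_fT(\sx+\sa),\qquad\sa\le q\,\sa+C(\sx+T\sa).
\]
For $T$ small, these inequalities imply $\sa\le C\|1_F(X_t-X'_t)\|$. As $F$ is arbitrary, $|\alpha_t-\alpha'_t|\le C|X_t-X'_t|$ almost surely.

The variables $(X_t,\alpha_t)=\hat Z^1_t$ and $(X'_t,\alpha'_t)=\hat Z^2_t$ are independent with law $\hat\xi_t$.
Hence $|a-a'|\le C|x-x'|$ for all $(x,a)$ and $(x',a')$ in the support of $\hat\xi_t$. This support is thus the graph of a $C$-Lipschitz function $v$.
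Pushing couplings forward by $x\mapsto(x,v(x))$, we obtain almost surely
\[
 \cW\big(L^N(\hat Z^1_t,\dots,\hat Z^N_t),\hat\xi_t\big)\le(1+C)\,\cW\big(L^N(\hat X^1_t,\dots,\hat X^N_t),\hat\mu_t\big).
\]
Apply \eqref{eq:FG} with $n=\ell$.
\end{proof}

\end{document}
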